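\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}

\title{Resonant Delocalization by a First Moment\\ and the Simon--Wolff Zero-One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Aizenman and Warzel on operators with random potential. Their zero-one law for the Simon--Wolff condition is reduced to the fact that a matrix with polynomial entries has generically constant rank. Their resonant delocalization criterion is reduced to the fact that a vector of bounded $\ell^2$-norm has boundedly many large entries. The second argument uses no second moment, and the hypotheses that served to control correlations between resonances drop out, as do the regularity conditions on the single-site density.
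\end{abstract}

\section{Introduction}

Let $\G$ be a countable set, and consider on $\ell^2(\G)$ the operator
\begin{equation}\label{H}
H=A+V ,
\end{equation}
where $A$ is bounded and self-adjoint and $V$ is multiplication by real random variables $\{V(x)\}_{x\in\G}$. It is self-adjoint on the domain of $V$, which is unaffected by changing finitely many values $V(x)$. We write $\mu_x=\mu_x^{pp}+\mu_x^{c}$ for the spectral measure of $\delta_x$, split into its pure point and continuous parts, and
\[
G(x,y;z)=\langle\delta_x,(H-z)^{-1}\delta_y\rangle
\]
for the Green function.

That localization should fail when the couplings between distant sites are not summable is an old idea \cite{An,Le}. Aizenman and Warzel gave it a rigorous form on trees \cite{AW13}, and then on general transitive graphs \cite{AW16}; see \cite{AWbook} for background. The paper \cite{AW16} has two main results. One is a zero-one law for the square summability of the Green function, proved by studying sequences of M\"obius maps. The other gives continuous spectrum where the tunneling amplitudes decay too slowly. Its proof combines the zero-one law with a second-moment analysis of the number of resonant sites, for which it needs a two-site correlation estimate and a delta function principle. The recent work of Becker and Oltman \cite{BO}, which obtains absolutely continuous spectrum on a hyperbolic lattice, also controls correlations between resonances and applies a second-moment argument.

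We prove both results of \cite{AW16} in slightly stronger form, as Theorems~\ref{thm:01} and~\ref{thm:deloc}. We keep the mechanism of \cite{AW13,AW16}, in which the potential at a distant site is tuned close to its self-energy. The main change is in the counting. We count only those resonances which leave the $\ell^2$-norm of the Green function below a fixed bound. Their number is then bounded deterministically, and a first moment suffices.

Besides textbook facts we use two published results, both stated in Section~\ref{sec:crit}. The first is spectral averaging. The second is a theorem of Jak\v{s}i\'c and Last, needed only to show that the conclusion holds almost surely rather than with positive probability. No result of \cite{AW16} is used.

\section{The Simon--Wolff condition and its zero-one law}

\subsection{The condition as a linear equation}

The criterion of Simon and Wolff \cite{SW} concerns the finiteness of
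\[
\gamma_x(E):=\lim_{\eta\downarrow0}\sum_{y}|G(x,y;E+i\eta)|^2=\int\frac{\mu_x(d\lambda)}{(\lambda-E)^2}\ \in(0,\infty].
\]
We work with the familiar reformulation
\begin{equation}\label{range}
\gamma_x(E)<\infty\quad\Longleftrightarrow\quad\delta_x\in\Ran(H-E)
\end{equation}
(compare \cite{Ho}, and \cite[Lemma~3.2]{JS} for a recent use). To check it, suppose that $\delta_x=(H-E)\varphi$. Then $\mu_x$ is $(\lambda-E)^2$ times the spectral measure of $\varphi$, so $\gamma_x(E)\le\|\varphi\|^2$. Conversely, if $\gamma_x(E)<\infty$, then by the spectral theorem the limit
\[
\varphi_x:=\lim_{\eta\downarrow0}\,(H-E-i\eta)^{-1}\delta_x
\]
exists in norm and satisfies $(H-E)\varphi_x=\delta_x$ and $\|\varphi_x\|^2=\gamma_x(E)$.

In the latter case the boundary values $G(y,x;E):=G(y,x;E+i0)=\varphi_x(y)$ exist. Moreover,
\begin{equation}\label{sym}
(H-E)\varphi=\delta_y\quad\Longrightarrow\quad
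\varphi(x)=\langle(H-E)\varphi_x,\varphi\rangle=\langle\varphi_x,\delta_y\rangle=\overline{G(y,x;E)}.
\end{equation}
Thus $G(x,x;E)$ is real, and it is the value at $x$ of every solution of $(H-E)\varphi=\delta_x$.

\subsection{The zero-one law}

A random variable is \emph{measurable at infinity} if, for every finite $\Lambda\subset\G$, it is a measurable function of $V_{\Lambda^c}=\{V(u)\}_{u\notin\Lambda}$. The potential has the \emph{$K$-property} if all such variables are almost surely constant. Independent potentials have it, by Kolmogorov's law.

\begin{theorem}\label{thm:01}
Suppose that $V$ has the $K$-property and that, for each $u\in\G$, the conditional law of $V(u)$ given $V_{\neq u}$ is almost surely free of atoms. Then for every $x\in\G$ and every $E\in\R$,
\[
\P\big(\gamma_x(E)<\infty\big)\in\{0,1\}.
\]
\end{theorem}

This is \cite[Theorem~2.4]{AW16}, with every energy in place of almost every energy.

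The proof in \cite{AW16} varies one site at a time. We vary all sites of a finite set together, because for dependent variables invariance under single-site changes is not enough by itself. For example, if $(V_1,V_2)$ is uniform on $[0,1]^2\cup[1,2]^2$, the event $\{V_1<1\}$ is almost surely determined by either variable alone, yet has probability $1/2$.

\subsection{Generic rank and tail measurability}

Call a function on $\R^\Lambda$ \emph{generically constant} if it is constant outside the zero set of some polynomial $p\not\equiv0$.

\begin{lemma}\label{lem:generic}
Let $V$ be as in Theorem~\ref{thm:01}, and let $\mathcal K$ be an event. Suppose that for all sufficiently large finite $\Lambda$ and all values of $V_{\Lambda^c}$, the indicator $1_{\mathcal K}$ is a generically constant function of $V_\Lambda$. Then $\P(\mathcal K)\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the regular conditional law of $V_\Lambda$ given $V_{\Lambda^c}$. For almost every $V_{\Lambda^c}$, each coordinate has under $\pi$ an atomless conditional law given the others. Such a measure satisfies $\pi(p=0)=0$ for every polynomial $p\not\equiv0$, by the usual induction on the degree. Indeed, if $p$ is not constant, choose $u$ with $\partial_up\not\equiv0$. The set $\{\partial_up=0\}$ is null by induction. The set $\{p=0,\ \partial_up\neq0\}$ is null because it meets each line parallel to the $u$-axis in finitely many points.

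It follows that $\P(\mathcal K\mid V_{\Lambda^c})$ is almost surely $0$ or $1$, and hence almost surely equal to $1_{\mathcal K}$. For finite sets $\Lambda_n\uparrow\G$, the variable $\limsup_n\P(\mathcal K\mid V_{\Lambda_n^c})$ is then a version of $1_{\mathcal K}$ which is measurable at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:01}]
Fix a finite $\Lambda\ni x$ and the values $V_{\Lambda^c}$. Write $H=H_0+v$ with $v=V_\Lambda\in\R^\Lambda$. The space $\mathcal S$ of all $\varphi$ in the domain for which $(H-E)\varphi$ vanishes outside $\Lambda$ does not depend on $v$. For $\varphi\in\mathcal S$, the vector $(H-E)\varphi$ is a linear function of the pair
\[
\big((H_0-E)\varphi,\ \varphi|_\Lambda\big)\in\C^\Lambda\oplus\C^\Lambda .
\]
Choose finitely many elements of $\mathcal S$ whose pairs span the space of all such pairs. Let $M(v)$ be the matrix whose columns are their images under $H_0+v-E$. Its entries are affine in $v$, and its column space is $\Ran(H-E)\cap\ell^2(\Lambda)$. By \eqref{range},
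\[
\gamma_x(E)<\infty\quad\Longleftrightarrow\quad\operatorname{rank}M(v)=\operatorname{rank}\,[\,M(v),\,\delta_x\,].
\]
The rank of a matrix with polynomial entries is generically constant: take for $p$ a largest minor which does not vanish identically, or $p=1$ if there is none. So Lemma~\ref{lem:generic} applies.
\end{proof}

\section{Delocalization by resonances}

\subsection{A criterion in terms of tunneling amplitudes}\label{sec:crit}

From now on $\G$ is an infinite connected transitive graph with distance $d$ and a marked vertex $0$. The variables $V(x)$ are iid with a density $\varrho$. Of the homogeneity assumed in \cite{AW16} we need the following part.

\begin{definition}
The operator $H$ is \emph{homogeneous} if for each $x$ there is a graph automorphism $T_x$ with $T_x(0)=x$ such that $\mu_x(\,\cdot\,;V)=\mu_0(\,\cdot\,;V\circ T_x)$ almost surely.
\end{definition}

The \emph{tunneling amplitude} between $0$ and $x\ne0$ is minus the off-diagonal entry of the inverse of the $2\times2$ block of the resolvent at these sites:
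\begin{equation}\label{tau}
\tau(0,x;z)=\frac{G(0,x;z)}{G(0,0;z)\,G(x,x;z)-G(0,x;z)\,G(x,0;z)} .
\end{equation}
We write $\tau(0,x;E)$ for its boundary value at $E+i0$. The \emph{density of states} is
\[
n(E)=\lim_{\eta\downarrow0}\pi^{-1}\,\E\big[\im G(0,0;E+i\eta)\big].
\]

\begin{theorem}\label{thm:deloc}
Let $H$ be homogeneous, and let $J\subset\R$ be a Borel set. Suppose that for each $E\in J$ there are numbers $t(0,x;E)\in(0,1]$ such that
\begin{equation}\label{hyp}
\lim_{d(0,x)\to\infty}\P\big(|\tau(0,x;E)|\ge t(0,x;E)\big)=1,
\qquad
\sum_{x:\,d(0,x)\ge R}t(0,x;E)=\infty\quad\text{for all }R .
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] Almost surely $\mu_0^{pp}(J)=0$.
\item[(ii)] If in addition $J$ has positive Lebesgue measure and $n(E)>0$ on $J$, then almost surely $\mu_0^{c}(J)>0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3.2]{AW16}. There $t$ is chosen to satisfy the first condition in \eqref{hyp}, the density $\varrho$ is bounded and dominated by a multiple of its local averages, and $T(x,y;E):=\E\min\{|\tau(x,y;E)|,1\}$. The conclusion $\mu_0^c(I)>0$ is drawn when the following hold on a subset of $I$ of positive measure:
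\begin{enumerate}
\item[A1.] $T(x,0;E)\to0$ as $d(0,x)\to\infty$, and $\sum_{d(0,x)=R}t(0,x;E)\to\infty$ as $R\to\infty$;
\item[A2.] $\sum_{d(0,y)=R}T(x,y;E)\le C\sum_{d(0,y)=R}t(0,y;E)$ whenever $d(0,x)=R$ is large;
\item[A3.] $0<n(E)<\infty$.
\end{enumerate}
To recover that statement, take for $J$ a Borel set of positive measure inside this subset. The second half of A1 gives the divergence in \eqref{hyp}. The first half of A1, all of A2, and the extra conditions on $\varrho$ are not needed.

The two results we quote are the following.

\begin{proposition}[Spectral averaging \cite{SW,Si}]\label{prop:av}
Fix $x$, the values $V_{\neq x}$, and a Borel set $B\subset\R$ of Lebesgue measure zero. Then $\mu_x(B)=0$ for Lebesgue-almost every value of $V(x)$.
\end{proposition}

\begin{proposition}[Jak\v{s}i\'c--Last \cite{JL}]\label{prop:JL}
Let the potential in \eqref{H} consist of independent variables with absolutely continuous laws. Suppose that the cyclic subspaces generated by $H$ from $\delta_x$ and from $\delta_y$ are almost surely not orthogonal. Then almost surely the restrictions of $H$ to them are unitarily equivalent, that is, $\mu_x$ and $\mu_y$ have the same null sets.
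\end{proposition}

We also use the mixing property of iid fields. For an event $\mathcal B$ and its translates $\mathcal B_x=\{V:V\circ T_x\in\mathcal B\}$,
\begin{equation}\label{mix}
\P(\mathcal B\cap\mathcal B_x)\to\P(\mathcal B)^2\qquad\text{as }d(0,x)\to\infty .
\end{equation}
If $\mathcal B$ depends on finitely many sites, the two events are independent for distant $x$. The general case follows by approximation.

\subsection{The first-moment bound}

For $K\in\N$, let $D_K$ be the set of $\sigma\in\R$ such that
\begin{equation}\label{DK}
\P\big(\varepsilon/2\le|V(0)-\sigma|\le\varepsilon\big)\ \ge\ \varepsilon/K
\qquad\text{for all }0<\varepsilon\le1/K .
\end{equation}
These sets are closed and increase with $K$. By Lebesgue's differentiation theorem, the left side of \eqref{DK} equals $\varepsilon\varrho(\sigma)+o(\varepsilon)$ for almost every $\sigma$. Hence $V(0)\in\bigcup_KD_K$ almost surely.

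Fix $E$ and $K$, and write $G(x,y)=G(x,y;E)$. Define the event
\[
\mathcal R_x=\mathcal R_x(E,K):=\big\{\gamma_x(E)\le K^2,\quad|G(x,x)|\ge1/K,\quad\Sigma_x\in D_K\big\},
\]
where $\Sigma_x:=V(x)-1/G(x,x)$ is the self-energy. The next lemma turns square summability of the Green function into summability.

\begin{lemma}\label{lem:main}
For every $E\in\R$ and $K\in\N$,
\[
\sum_{x\neq0}\E\big[\,|G(x,0)|\ 1_{\mathcal R_0\cap\mathcal R_x}\big]\ \le\ 25\,K^{11}.
\]
\end{lemma}

\begin{proof}
Consider the events
\[
\mathcal E_x:=\big\{\gamma_0(E)<\infty,\quad\|\varphi_0\|\le5K^5,\quad|\varphi_0(x)|\ge K\big\}.
\]
At most $25K^8$ of them can occur together, so $\sum_x\P(\mathcal E_x)\le25K^8$. It therefore suffices to show that
\begin{equation}\label{lower}
\P(\mathcal E_x)\ \ge\ K^{-3}\,\E\big[\,|G(x,0)|\ 1_{\mathcal R_0\cap\mathcal R_x}\big].
\end{equation}

Replace $V(x)$ by an independent copy $V'(x)$, and mark the resulting objects with a prime. Then $H'$ has the same law as $H$. By Proposition~\ref{prop:av}, applied at every site with $B=\{E\}$, the operator $H'-E$ is almost surely injective.

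Condition on a potential $V\in\mathcal R_0\cap\mathcal R_x$ with $G(x,0)\neq0$. The norms of $\varphi_0$ and $\varphi_x$ are at most $K$, and hence so are $|G(x,0)|$ and $|G(x,x)|$. Put $\varepsilon=|G(x,0)|/K^2\le1/K$. Since $\Sigma_x\in D_K$, the resonance
\begin{equation}\label{res}
\varepsilon/2\ \le\ |V'(x)-\Sigma_x|\ \le\ \varepsilon
\end{equation}
has conditional probability at least $\varepsilon/K=K^{-3}|G(x,0)|$. When it occurs, set
\[
w=V'(x)-V(x),\qquad
s=\frac{G(x,0)}{G(x,x)\,\big(V'(x)-\Sigma_x\big)},\qquad
\varphi=\varphi_0-ws\,\varphi_x .
\]
The denominator of $s$ equals $1+wG(x,x)$. Therefore $\varphi(x)=G(x,0)-wsG(x,x)=s$, and
\[
(H'-E)\varphi=\delta_0-ws\,\delta_x+w\varphi(x)\,\delta_x=\delta_0 .
\]
By \eqref{range} and injectivity, $\varphi=\varphi_0'$ almost surely. From \eqref{res} and $1/K\le|G(x,x)|\le K$ we get
\[
K\le|s|\le2K^3,\qquad|w|\le\varepsilon+1/|G(x,x)|\le2K .
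\]
Thus $|\varphi_0'(x)|\ge K$ and $\|\varphi_0'\|\le K+4K^5\le5K^5$. So $\mathcal E_x$ occurs for $H'$, and averaging over $V$ gives \eqref{lower}.
\end{proof}

\subsection{Absence of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:deloc}(i)]
Fix $E\in J$ and $K\in\N$, and write $t_x=t(0,x;E)$. We first show that $q:=\P(\mathcal R_0)$ vanishes. Consider the event
\[
\mathcal R_0\cap\mathcal R_x\cap\{|\tau(0,x;E)|\ge t_x\}.
\]
On it we have
\begin{equation}\label{Gt}
|G(x,0)|\ \ge\ t_x/(2K^2).
\end{equation}
If $|G(x,0)|>1/(2K)$, this follows from $t_x\le1$. Otherwise we use $G(0,x)=\overline{G(x,0)}$, which holds by \eqref{sym}. The denominator in \eqref{tau} then has modulus at least $K^{-2}-(2K)^{-2}\ge1/(2K^2)$, and \eqref{Gt} follows again.

The event $\mathcal R_x$ is determined by $\mu_x$ and $V(x)$, so it is the translate of $\mathcal R_0$. By \eqref{mix} and \eqref{hyp}, the probability of the event considered above tends to $q^2$ as $d(0,x)\to\infty$. If $q>0$, then \eqref{Gt} and Lemma~\ref{lem:main} give, for large $R$,
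\[
\frac{q^2}{4K^2}\sum_{x:\,d(0,x)\ge R}t_x\ \le\ 25K^{11},
\]
which contradicts \eqref{hyp}. So $q=0$.

The rest is the argument of Simon and Wolff \cite{SW}, keeping track of the self-energy. By Fubini's theorem, the random Borel set
\[
N:=\{E\in J:\ \mathcal R_0(E,K)\text{ occurs for some }K\in\N\}
\]
almost surely has Lebesgue measure zero. Let $H'$ be obtained by replacing $V(0)$ with an independent copy $V'(0)$. As $N$ is independent of $V'(0)$, Proposition~\ref{prop:av} gives $\mu_0'(N)=0$ almost surely. Also, almost surely $V'(0)\neq V(0)$ and $V'(0)\in\bigcup_KD_K$.

For such a realization, suppose that $E\in J$ is an atom of $\mu'_0$. Then $H'\psi=E\psi$ for some $\psi$ with $\psi(0)=1$, and so
\[
(H-E)\psi=\big(V(0)-V'(0)\big)\,\delta_0 .
\]
By \eqref{range} and \eqref{sym}, $\gamma_0(E)<\infty$ and $G(0,0;E)=1/(V(0)-V'(0))$. Hence $\Sigma_0=V'(0)$, and $\mathcal R_0(E,K)$ occurs for large $K$. Thus $E\in N$, contradicting $\mu_0'(N)=0$. So $\mu_0'$ almost surely has no atom in $J$, and it has the same law as $\mu_0$.
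\end{proof}

\subsection{From positive probability to probability one}

\begin{proof}[Proof of Theorem~\ref{thm:deloc}(ii)]
By part (i) it suffices to show that $\mathcal B:=\{\mu_0(J)>0\}$ has probability one. The function $n$ is the density of the absolutely continuous part of $\E\mu_0$. Therefore $\E\mu_0(J)\ge\int_Jn(E)\,dE>0$, and $\P(\mathcal B)>0$.

Fix $E\in J$. For all distant $x$, \eqref{hyp} shows that $\tau(0,x;E)\neq0$ with positive probability. So for some $z$ in a countable dense subset of the upper half-plane, $G(0,x;z)\neq0$ with positive probability. By the resolvent identity, $G(0,x;z)$ is a rational function of $V_\Lambda$ for each finite $\Lambda$. Lemma~\ref{lem:generic} then shows that $G(0,x;z)\neq0$ almost surely. In particular, the cyclic subspaces of $\delta_0$ and $\delta_x$ are almost surely not orthogonal.

By Proposition~\ref{prop:JL}, $\mathcal B$ coincides almost surely with its translate $\mathcal B_x=\{\mu_x(J)>0\}$. Letting $d(0,x)\to\infty$ in \eqref{mix} gives $\P(\mathcal B)=\P(\mathcal B)^2$, and hence $\P(\mathcal B)=1$.
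\end{proof}

\section{Discussion: the scope of the argument}

\noindent 1.~The second moment in \cite{AW16} rules out the possibility that the mean number of resonances is large only because of rare configurations with very many of them. In Lemma~\ref{lem:main} such configurations cannot arise. The event $\mathcal R_x$ says that the state at $x$ is itself localized, and the lower bound in \eqref{res} limits its weight in $\varphi_0'$. A resonance therefore changes $\|\varphi_0\|$ by a bounded amount, while a bounded norm leaves room for only boundedly many resonances. Only one site is ever resampled at a time. Since \eqref{mix} supplies a lower bound on $\P(\mathcal R_0\cap\mathcal R_x)$, the proof does not need Theorem~\ref{thm:01} either.

\medskip

\noindent 2.~Like the criterion of \cite{AW16}, Theorem~\ref{thm:deloc} does not distinguish absolutely continuous from singular continuous spectrum, so it does not replace the finer analysis of \cite{AW13,BO}. It also uses only typical values of the tunneling amplitude. Lemma~\ref{lem:main} does bound an expectation, and so is sensitive to atypically large values of $G(x,0)$. To deduce from it the large deviation criterion proposed in \cite[Section~4]{AW16}, one would need to show that such values occur often enough on $\mathcal R_0\cap\mathcal R_x$. We have not done this.

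\begin{thebibliography}{99}

\bibitem{AW13} M.~Aizenman and S.~Warzel, Resonant delocalization for random Schr\"odinger operators on tree graphs, \emph{J. Eur. Math. Soc.} \textbf{15} (2013), 1167--1222.

\bibitem{AWbook} M.~Aizenman and S.~Warzel, \emph{Random Operators: Disorder Effects on Quantum Spectra and Dynamics}, Graduate Studies in Mathematics 168, AMS, 2015.

\bibitem{AW16} M.~Aizenman and S.~Warzel, Boosted Simon--Wolff spectral criterion and resonant delocalization, \emph{Comm. Pure Appl. Math.} \textbf{69} (2016), 2195--2218. Statements are numbered as in arXiv:1412.3681.

\bibitem{An} P.~W.~Anderson, Absence of diffusion in certain random lattices, \emph{Phys. Rev.} \textbf{109} (1958), 1492--1505.

\bibitem{BO} S.~Becker and I.~Oltman, Disorder on the hyperbolic square lattice I: Anderson delocalization and absolutely continuous spectrum, arXiv:2609.20798 (2026).

\bibitem{Ho} J.~S.~Howland, Perturbation theory of dense point spectra, \emph{J. Funct. Anal.} \textbf{74} (1987), 52--80.

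\bibitem{JL} V.~Jak\v{s}i\'c and Y.~Last, Spectral structure of Anderson type Hamiltonians, \emph{Invent. Math.} \textbf{141} (2000), 561--577.

\bibitem{JS} H.~Jiang and Y.~Shi, Localization for Anderson models with power-law hopping at non-subcritical decay exponents, arXiv:2612.05335 (2026).

\bibitem{Le} L.~S.~Levitov, Delocalization of vibrational modes caused by electric dipole interaction, \emph{Phys. Rev. Lett.} \textbf{64} (1990), 547--550.

\bibitem{Si} B.~Simon, Spectral analysis of rank one perturbations and applications, in \emph{Mathematical Quantum Theory II: Schr\"odinger Operators}, CRM Proc. Lecture Notes 8, AMS, 1995, 109--149.

\bibitem{SW} B.~Simon and T.~Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, \emph{Comm. Pure Appl. Math.} \textbf{39} (1986), 75--90.

\end{thebibliography}

\end{document}
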